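\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}_3}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Mahler measure and the trilogarithm without regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Lal\'{\i}n expresses the Mahler measure of a three-variable polynomial by trilogarithms, given two algebraic identities. We derive it by elementary calculus, with two $3\times3$ determinants in place of Goncharov's regulator. We make explicit a condition on singularities that the original argument uses tacitly, show that it cannot be dropped, and give a criterion for it. We also give short proofs of the two resultant formulas that accompany the theorem.
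\end{abstract}

\section{Introduction}

For a nonzero rational function $P$ in $n$ variables, the Mahler measure $m(P)$ is the mean value of $\log|P|$ on the unit torus $\TT^n$. In three variables it is sometimes a value of the trilogarithm. The model is Smyth's formula \cite{Smy}
\[ m(1+x+y+z)=\frac{7}{2\pi^2}\zeta(3). \]

Deninger \cite{Den} connected Mahler measures with regulators, and Rodriguez-Villegas \cite{RV} worked out the connection for curves. Using an idea of Maillot, Lal\'{\i}n \cite{L07} passed to surfaces. Her main theorem says that two identities, one on the surface $P=0$ and one on a curve, lead to a formula
\begin{equation}\label{lalin}
4\pi^2\bigl(m(P^*)-m(P)\bigr)=\LL(\xi),
\end{equation}
where $P^*$ is the leading coefficient of $P$ in $z$ and $\xi$ is explicit. The proof writes the left side as a regulator integral. It then takes two successive primitives from Goncharov's theorem \cite{Gon} that the regulator is a morphism of complexes. The later treatments \cite{L08,Tri} also go through Goncharov's regulator.

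Our purpose is to do without this theory. Since $\log|x|=\log|y|=0$ on the domain of integration, the first identity gives two separate equations there. One computes the integrand in Jensen's formula up to a remainder, and the other says that the remainder is exact. We keep Lal\'{\i}n's outline (Jensen's formula, then two integrations), and the primitive that comes out is Goncharov's. The gain is that it is found and justified in three displayed lines, with no regulator, $K$-theory or tame symbols.

One point of the statement needs care. In \cite{L07} Stokes's theorem is applied to a singular form, and the singularities are taken to contribute nothing. This does not follow from the two identities, and without it (\ref{lalin}) can be false. We therefore keep their contribution $\rho$ in the formula. Theorem \ref{main} holds under Lal\'{\i}n's hypotheses, and under somewhat weaker ones. It shows that (\ref{lalin}) is true exactly when that application of Stokes's theorem is valid. Section \ref{sing}, which is not needed for Theorem \ref{main}, gives a criterion for $\rho=0$ and an example with $\rho\ne0$.

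The two other formulas proved in \cite{L07} are due to D'Andrea and Lal\'{\i}n \cite{DL}. We obtain them in Sections \ref{tri} and \ref{four}.

\section{Background}

\subsection{Polylogarithms}

Let $f$ be a rational function, and put $a=\log|f|$, $b=\log|1-f|$. With $\Li_n(t)=\sum_{k\ge1}t^k/k^n$, the one-valued dilogarithm and trilogarithm are
\[ D(f)=\im\Li_2(f)+a\arg(1-f),\qquad
\LL(f)=\re\bigl(\Li_3(f)-a\,\Li_2(f)\bigr)-\tfrac13a^2b. \]
Both are continuous on $\PP^1(\C)$ and smooth outside $\{0,1,\infty\}$. Moreover $D$ vanishes on $\PP^1(\R)$, $D(1-t)=D(1/t)=-D(t)$, $\LL(1/t)=\LL(t)$ and $\LL(\infty)=0$; see \cite{Z91,Z07}. Set
\[ \kappa(f)=a\dd b-b\dd a,\qquad \sigma(f)=\dd a\wedge\dd b, \]
so that $\dd\kappa=2\sigma$. Taking real parts in $\dd\log f\wedge\dd\log(1-f)=0$ gives
\begin{equation}\label{sigma}
\sigma(f)=\dd\arg f\wedge\dd\arg(1-f).
\end{equation}
From $\dd\Li_2(f)=-\log(1-f)\dd\log f$ and $\dd\Li_3(f)=\Li_2(f)\dd\log f$ we read off
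\begin{align*}
\dd\im\Li_2(f)&=-b\dd\arg f-\arg(1-f)\dd a,\\
\dd\re\Li_2(f)&=-b\dd a+\arg(1-f)\dd\arg f,\\
\dd\re\Li_3(f)&=\re\Li_2(f)\dd a-\im\Li_2(f)\dd\arg f.
\end{align*}
Substituting in the definitions yields the familiar formulas
\begin{align}
\dd D(f)&=a\dd\arg(1-f)-b\dd\arg f,\label{dD}\\
\dd\LL(f)&=-D(f)\dd\arg f-\tfrac13\log|f|\,\kappa(f).\label{dL}
\end{align}

\subsection{The five-term relation}\label{five}

For a field $F$, the space $\mathcal B_2(F)_\Q$ is spanned over $\Q$ by symbols $\{f\}_2$, $f\in\PP^1(F)$, subject to $\{0\}_2=\{1\}_2=\{\infty\}_2=0$ and
\[ \{f\}_2+\{g\}_2+\{1-fg\}_2+\Bigl\{\frac{1-f}{1-fg}\Bigr\}_2+\Bigl\{\frac{1-g}{1-fg}\Bigr\}_2=0. \]
We need only the classical fact that this relation is satisfied by $D(f)$ and by $f\wedge(1-f)\in\bigwedge^2F^*\otimes\Q$ \cite{Z07}. It is then satisfied by $\kappa(f)$, the image of $f\wedge(1-f)$ under the linear map $f\wedge g\mapsto\log|f|\dd\log|g|-\log|g|\dd\log|f|$. So, when $F$ is the function field of a complex curve, $D(f)$ and $\kappa(f)$ depend linearly on $\{f\}_2$. Both are understood to be zero if $f$ is identically $0$, $1$ or $\infty$.

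\section{The three-variable case}

Let $P\in\R[x,y,z]$ be irreducible and nonreciprocal, and let
\[ S=\{P=0\},\qquad C=\{\res_z(P(x,y,z),P(x^{-1},y^{-1},z^{-1}))=0\}. \]
We may suppose that $P$ involves $z$. Let $\Gamma$ be the part of $S$ where $|x|=|y|=1$ and $|z|>1$, and where neither $P^*$ nor the discriminant of $P$ in $z$ vanishes. It has local coordinates $\theta=\arg x$, $\varphi=\arg y$, and we orient it by $\dd\theta\wedge\dd\varphi$. Jensen's formula in $z$ gives
\begin{equation}\label{jensen}
4\pi^2\bigl(m(P)-m(P^*)\bigr)=\int_\Gamma\log|z|\dd\theta\wedge\dd\varphi.
\end{equation}
The zeros and poles of a nonzero rational function on $S$ lie over a plane algebraic curve, so they meet $\Gamma$ in real dimension at most one. Identities between forms on $\Gamma$ are meant outside such a set.

The first hypothesis is that
\begin{equation}\label{H1}
x\wedge y\wedge z=\sum_i r_i\,x_i\wedge(1-x_i)\wedge y_i\qquad\mbox{in }\textstyle\bigwedge^3\C(S)^*\otimes\Q.
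\end{equation}
For either of the choices $\mu(f)=\dd\arg f$ and $\mu(f)=\dd\log|f|$, the determinant
\[ \log|f|\,\mu(g)\wedge\mu(h)+\log|g|\,\mu(h)\wedge\mu(f)+\log|h|\,\mu(f)\wedge\mu(g) \]
is multilinear and alternating in $f,g,h$. We apply both determinants to (\ref{H1}) and restrict to $\Gamma$, where $\log|x|=\log|y|=0$. Write $c_i=\log|y_i|$, $\kappa_i=\kappa(x_i)$ and $\sigma_i=\sigma(x_i)$. By (\ref{sigma}) and (\ref{dD}), the results are
\begin{align}
\log|z|\dd\theta\wedge\dd\varphi&=\sum_i r_i\bigl(\dd D(x_i)\wedge\dd\arg y_i+c_i\sigma_i\bigr),\label{args}\\
0&=\sum_i r_i\bigl(\kappa_i\wedge\dd c_i+c_i\sigma_i\bigr)=\sum_i r_i\bigl(3c_i\sigma_i-\dd(c_i\kappa_i)\bigr).\label{mods}
\end{align}
The last step is the product rule, $\dd(c\kappa)=2c\sigma-\kappa\wedge\dd c$. Eliminating $\sum r_ic_i\sigma_i$ between (\ref{args}) and (\ref{mods}), we find
\begin{equation}\label{omega}
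\log|z|\dd\theta\wedge\dd\varphi=-\dd\omega,\qquad
\omega:=-\sum_i r_i\Bigl(D(x_i)\dd\arg y_i+\tfrac13\log|y_i|\,\kappa(x_i)\Bigr).
\end{equation}

Next we describe the path on which $\omega$ is integrated. Regard $\Gamma$ as a semialgebraic chain in $\TT^2\times\PP^1(\C)$. Its boundary is a finite sum of arcs, and we call an arc \emph{vertical} if $x$ and $y$ are constant on it. A nonvertical arc with $1<|z|\le\infty$ has coefficient zero. Indeed, near a general point of its projection the roots of $P(x,y,\cdot)$ move continuously in $\PP^1(\C)$, so equally many sheets reach the arc from either side. On the other nonvertical arcs $|z|=1$, and therefore, as Maillot observed,
\[ P(x^{-1},y^{-1},z^{-1})=\overline{P(x,y,z)}=0. \]
Their sum $\gamma$ is the path $C\cap\TT^2$ of \cite{L07}, with the orientations and multiplicities that it has as a boundary. As in that paper, we identify $C$ with the curve above it in $S$, and we compute
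\[ \partial\gamma=\sum_k\epsilon_k[w_k],\qquad\epsilon_k=\pm1, \]
on the normalization of $C$.

The second hypothesis is that the $x_i$ and $y_i$ restrict to $C$ and satisfy
\begin{equation}\label{H2}
\sum_i r_i\{x_i\}_2\otimes y_i=\sum_j s_j\{u_j\}_2\otimes u_j\qquad\mbox{in }\mathcal B_2(\C(C))_\Q\otimes\C(C)^*.
\end{equation}
If $C$ is reducible, this is read on each component that carries an arc of $\gamma$, and $s_j,u_j$ may depend on the component, as in \cite{L08}. By Section \ref{five}, the expression for $\omega$ in (\ref{omega}), taken on $C$, depends only on the left side of (\ref{H2}). We may thus compute it from the right side, and (\ref{dL}) gives $\omega=\sum_js_j\dd\LL(u_j)$. Each $\LL(u_j)$ is continuous on the normalization and smooth outside finitely many points. Hence the (possibly improper) integral of $\omega$ over $\gamma$ exists, and
\begin{equation}\label{ftc}
\int_\gamma\omega=\sum_k\sum_j\epsilon_ks_j\,\LL(u_j(w_k)).
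\end{equation}
Let
\[ \rho=\int_\Gamma\dd\omega-\int_\gamma\omega \]
be what the singularities and the vertical arcs add to Stokes's formula. Equations (\ref{jensen}), (\ref{omega}) and (\ref{ftc}) together prove the following.

\begin{thm}\label{main}
Let $P\in\R[x,y,z]$ be irreducible and nonreciprocal, and suppose that (\ref{H1}) and (\ref{H2}) hold. Then
\[ 4\pi^2\bigl(m(P^*)-m(P)\bigr)=\LL(\xi)+\rho,\qquad \xi=\sum_k\sum_j\epsilon_ks_j\{u_j(w_k)\}_3, \]
where $\LL$ is extended linearly to sums of symbols $\{t\}_3$. In particular, Lal\'{\i}n's formula (\ref{lalin}) holds whenever Stokes's formula $\int_\Gamma\dd\omega=\int_\gamma\omega$ does, and only then.
\end{thm}

The theorem in \cite{L07} assumes $\{x_i\}_2\otimes y_i=\sum_jr_{i,j}\{x_{i,j}\}_2\otimes x_{i,j}$ for every $i$. This implies (\ref{H2}), with coefficients $r_ir_{i,j}$ and functions $x_{i,j}$. Our $\xi$ then becomes the element $\sum_k\sum_{i,j}\epsilon_kr_ir_{i,j}\{x_{i,j}(w_k)\}_3$ given there.

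\subsection{The singularities}\label{sing}

The next criterion allows $\Gamma$ to be singular, $z$ to have poles, and the $x_i$ to take the values $0,1,\infty$ along whole arcs. It applies whenever the $x_i$ and $y_i$ are monomials in $x$ and $y$, as they are in the three-variable example of \cite{L07}.

\begin{prop}\label{crit}
Let $\overline\Gamma$ be the closure of $\Gamma$ in $\TT^2\times\PP^1(\C)$. Suppose that the $x_i$ extend to continuous maps $\overline\Gamma\to\PP^1(\C)$, that the $y_i$ extend to continuous maps $\overline\Gamma\to\C^*$, and that all are constant on each vertical boundary arc, if there is any. Then $\rho=0$, so (\ref{H1}) and (\ref{H2}) imply (\ref{lalin}).
\end{prop}

\begin{proof}
We use Stokes's theorem in its semialgebraic form. If $\tau$ is a continuous semialgebraic map from a closed triangle into an open set $V\subset\R^N$, and $\psi$ is a $1$-form of class $C^1$ on $V$, then $\int_\tau\dd\psi=\int_{\partial\tau}\psi$. (A reparametrization makes $\tau$ of class $C^1$; see \cite[Theorem 3.1 and Section 4]{OS}.)

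Fix $i$ and put $f=x_i$, $g=y_i$. Triangulate $\overline\Gamma$ semialgebraically, so finely that on each closed triangle $f$ omits two of the values $0,1,\infty$. Both $D$ and $\kappa$ change sign under $f\mapsto1-f$ and under $f\mapsto1/f$. On a given triangle we may therefore suppose that $f$ omits $1$ and $\infty$.

Write $f=s|s|^2$, which defines a continuous semialgebraic function $s$. As functions of the complex variable $s$ near $0$, the quantities $\im\Li_2(f)$, $\arg(1-f)$ and $b=\log|1-f|$ are smooth and vanish to order three. Hence
\[ D(f)=\im\Li_2(f)+3\log|s|\arg(1-f),\qquad \kappa(f)=3\log|s|\dd b-3b\dd\log|s| \]
are of class $C^1$ and vanish at $s=0$. So the $i$th term of $\omega$ is the pullback by $(s,g)$ of a $C^1$ form on $(\C\setminus\{1\})\times\C^*$, and Stokes's theorem holds for it on the triangle. Now sum over the triangles and over $i$. The vertical arcs contribute nothing, because $f$ and $g$ are constant on them.
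\end{proof}

Here is an example, followed by a variant with $\rho\neq0$. Let $P=(1-y)z-(1-x)$, the form of Smyth's polynomial used in \cite{L08}. Then $m(P^*)=0$ and
\begin{equation}\label{smyth}
x\wedge y\wedge z=-x\wedge(1-x)\wedge y-y\wedge(1-y)\wedge x.
\end{equation}
Up to a null set, $\Gamma$ is the region $|\varphi|<|\theta|\le\pi$. The path $\gamma$ has two arcs on $xy=1$, running from $(1,1)$ to $(-1,-1)$, and two arcs on $x=y$, running back. Each of $\{x\}_2\otimes y$ and $\{y\}_2\otimes x$ equals $-\{x\}_2\otimes x$ on the first curve and $\{x\}_2\otimes x$ on the second. Thus $\xi=-8(\{1\}_3-\{-1\}_3)$. Since $\LL(1)-\LL(-1)=\frac74\zeta(3)$, Proposition \ref{crit} gives $m(P)=7\zeta(3)/(2\pi^2)$.

Now add to the right side of (\ref{smyth}) the term
\[ u\wedge(1-u)\wedge u=0,\qquad u=-\frac{1+x}{1+y}. \]
The hypotheses printed in \cite{L07} still hold term by term, since the new tensor $\{u\}_2\otimes u$ already has the required shape. But $u=-x$ on the first curve and $u=-1$ on the second, so $\xi$ gains $2(\{1\}_3-\{-1\}_3)$. The right side of (\ref{lalin}) changes by $\frac72\zeta(3)$ and the left side does not. So (\ref{lalin}) fails, and $\rho=-\frac72\zeta(3)$. The cause is that $u$ is indeterminate at $(-1,-1)$.

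The same device works whenever $\partial\gamma\ne0$, whether or not $C$ is irreducible, because a rational function can take any prescribed values at finitely many points of the normalization. No proof of (\ref{lalin}) can therefore avoid a condition on the singularities.

\subsection{The resultant of two trinomials}\label{tri}

The Mahler measure of $\res_{\{0,m,m+n\}}$ reduces to that of the function below. With $\kappa$ and $\sigma$ at hand it is quickest to integrate directly, without solving (\ref{H2}).

\begin{thm}[\cite{DL}]
Let $m,n$ be positive integers. Let $\phi_1\in(0,1)$ and $\phi_2>1$ satisfy $\phi_1^{m+n}+\phi_1^n=1$ and $\phi_2^{m+n}-\phi_2^n=1$. Then
\[ m\Bigl(z-\frac{(1-x)^m(1-y)^n}{(1-xy)^{m+n}}\Bigr)
=\frac{2n}{\pi^2}\bigl(\LL(\phi_2^m)-\LL(-\phi_1^m)\bigr)+\frac{2m}{\pi^2}\bigl(\LL(\phi_1^n)-\LL(-\phi_2^n)\bigr). \]
\end{thm}

\begin{proof}
We begin with the substitution of \cite{DL}; see also \cite{Pas}. Put $x=\e^{2\ii\alpha}$, $y=\e^{2\ii\beta}$ with $0<\alpha,\beta<\pi$. By complex conjugation we may restrict to $\alpha+\beta<\pi$ and double the result. Such pairs correspond bijectively to the points $t$ of the upper half-plane, through $\arg t=\beta$ and $\arg(1-t)=-\alpha$. The law of sines in the triangle $0,1,t$ gives
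\[ |t|=\Bigl|\frac{1-x}{1-xy}\Bigr|,\qquad|1-t|=\Bigl|\frac{1-y}{1-xy}\Bigr|. \]
By (\ref{sigma}), $\dd\alpha\wedge\dd\beta=\sigma(t)$. This is the standard area form times the positive function $\im t/|t(1-t)|^2$. Put $h=m\log|t|+n\log|1-t|$ and $H=\{\im t>0,\ h>0\}$. By Jensen's formula, the Mahler measure is $\frac2{\pi^2}\int_Hh\sigma$.

Since $\dd h\wedge\kappa=h\sigma$, we have $h\sigma=\frac13\dd(h\kappa)$. Apply Green's theorem to $H\cap\{|t|<r\}$, whose closure avoids $0$ and $1$. The curve $h=0$ contributes nothing, and the semicircle contributes $O(r^{-1}\log^2r)$. As $r\to\infty$ there remain the real intervals $(-\infty,t_-)$ and $(t_+,\infty)$, where $t_-<0$ and $t_+>1$ are the two real zeros of $h$:
\[ (t_-,1-t_-)=(-\phi_2^{-n},\phi_2^m),\qquad(t_+,1-t_+)=(\phi_1^{-n},-\phi_1^m). \]
On the real line $D=0$, so (\ref{dL}) gives $\frac13h\kappa=\dd G$ with $G(t)=n\LL(1-t)-m\LL(t)$. As $G(\infty)=0$, we get $\int_Hh\sigma=G(t_-)-G(t_+)$. The formula follows from $\LL(1/t)=\LL(t)$.
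\end{proof}

\section{A four-variable example}\label{four}

The last formula gives the Mahler measure of the generic $3\times3$ determinant. As in \cite{DL}, we average over triangles inscribed in the unit circle. Where that paper uses the formula of Cassaigne and Maillot \cite{Mai}, we need only its derivative, which comes straight from Jensen's formula.

\begin{thm}[\cite{DL}]
\[ m\bigl((1-x)(1-y)-(1-w)(1-z)\bigr)=\frac9{2\pi^2}\zeta(3). \]
\end{thm}

\begin{proof}
The polynomial equals $(w-x)+(x-1)y+(1-w)z$. For $|x|=|w|=1$, the absolute values of its three coefficients are the sides $A_j=2\sin\alpha_j$ of the triangle with vertices $1,x,w$, where $\alpha_j$ is the opposite angle. Its mean logarithm over $y$ and $z$ is $M=m(A_1+A_2y+A_3z)$, a symmetric function of the $A_j$. For any triangle, Jensen's formula gives
\[ \pi M=\int_0^\pi\log\max\bigl(A_1,|A_2-A_3\e^{\ii\psi}|\bigr)\dd\psi. \]
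By the law of cosines, $A_1$ is the larger entry exactly when $\psi<\alpha_1$. Hence $\pi\,\partial M/\partial\log A_j=\alpha_j$, and on inscribed triangles $\pi\dd M=\sum_j\alpha_j\cot\alpha_j\dd\alpha_j$. It follows that
\[ \pi M=\sum_jF(\alpha_j),\qquad F(\alpha)=\int_0^\alpha t\cot t\dd t. \]
There is no additive constant: as the angles tend to $(\frac\pi2,\frac\pi2,0)$, we have $M\to\log2$, while $F(\frac\pi2)=\frac\pi2\log2$.

When $x$ and $w$ are uniform on the circle, the angles are uniform on the simplex $\sum\alpha_j=\pi$, so each has density $2(\pi-\alpha)/\pi^2$. Integrating by parts twice, we find that the Mahler measure is
\begin{align*}
\frac6{\pi^3}\int_0^\pi(\pi-\alpha)F(\alpha)\dd\alpha
&=\frac3{\pi^3}\int_0^\pi\alpha(\pi-\alpha)^2\cot\alpha\dd\alpha\\
&=-\frac3{\pi^3}\int_0^\pi(\pi^2-4\pi\alpha+3\alpha^2)\log(2\sin\alpha)\dd\alpha.
\end{align*}
Finally, $-\log(2\sin\alpha)=\sum_{k\ge1}\cos(2k\alpha)/k$ in $L^2(0,\pi)$, and the integral of the quadratic factor against $\cos(2k\alpha)$ is $3\pi/(2k^2)$. The total is $9\zeta(3)/(2\pi^2)$.
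\end{proof}

\end{document}
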